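# What is not in #P, even after arithmetization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k$ functions in $\#\mathsf P$ always take their values in a set $S\subseteq\mathbb N^k$, and that we apply a map $\varphi:S\to\mathbb N$ to them. Ikenmeyer and Pak showed when the result leaves $\#\mathsf P$ relative to an oracle, for polynomials $\varphi$ and suitable subsets $S$ of graph varieties. We strengthen their diagonalization theorem in two ways: $S$ and $\varphi$ are arbitrary, and the separation holds against machines that query a low-degree extension of the oracle. For functions of finite range, our criterion is necessary and sufficient.

We deduce a classification of the algebrizing closure properties of $\#\mathsf P$ on every semilinear set, and of the polynomial ones on all sets covered by the earlier theorem. We also prove the binomial basis conjecture relative to a random oracle.

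## 1. Introduction

### 1.1. Foreword

To say that a nonnegative quantity has no combinatorial interpretation, one tries to place it outside $\#\mathsf P$. Often the quantity has the form $\varphi(f_1,\dots,f_k)$, where the $f_i$ count something and satisfy known constraints. One then asks whether $\varphi$ preserves $\#\mathsf P$ under these constraints.

Closure properties of $\#\mathsf P$ were studied by Ogiwara and Hemachandra [OH93]. In the absence of constraints, the relativizing ones were classified by Hertrampf, Vollmer and Wagner [HVW95], see also [Bei97]. Ikenmeyer and Pak [IP22] allowed algebraic constraints, and obtained oracle separations for several classical inequalities. Their approach has since been carried over to weighted automata [DI24] and to graph motif parameters [BCDI25].

But how much does an oracle separation tell us about $\#\mathsf P$? This is the very class on which relativization broke down: arithmetization gives interactive proofs for $\#\mathsf P$ [LFKN92], although an oracle says otherwise [FS88]. Aaronson and Wigderson [AW09] introduced *algebraic oracles* to capture such arguments, see also [AB18, CHR25]. To our knowledge, the classifications of closure properties of $\#\mathsf P$ have so far concerned Boolean oracles only. They leave open that arithmetization produces new combinatorial interpretations.

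We show that it does not, in the sense of [AW09, AB18]. Along the way we remove the geometric assumptions on the constraints.

### 1.2. Motivational examples

(1) If $x$ counts witnesses, then $\binom x2$ counts pairs of witnesses. The same idea handles every nonnegative integer combination of products of binomial coefficients.

(2) Constraints help. Under the constraint $y=x+1$, which comes from Sperner's lemma, the polynomial $x+y-1$ equals $2x$.

(3) Under the constraint $y=2^x$, we have $y-1=\binom x1+\binom x2+\cdots$, cf. [IP22, §5.2]. This is a combinatorial interpretation with infinitely many terms. Proposition 4.4.1 shows that such series cannot be avoided on general varieties.

### 1.3. Motivational non-examples

(1) On the positive integers, $x-1$ has a negative coefficient in the binomial basis.

(2) On the even integers, $x/2$ has a positive coefficient that is not an integer.

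(3) Let $S=\{0,2,3\}$ and $\varphi=\frac13\binom x1+\frac13\binom x2$, with values $0,1,2$. An expansion over $\mathbb N$ with the first two values must contain $\binom x2$, and is then at least $3$ at $x=3$.

Averaging arguments, such as the approximation of rectangles by conical juntas in [G+16], produce expansions with nonnegative *real* coefficients. They are suited to obstructions like (1). The main work in this paper is to recover *integer* coefficients from an algebraic oracle, as the example (3) requires.

## 2. Definitions, notations and first steps

### 2.1. Basic notation

Let $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For $s,a\in\mathbb N^k$, we write $|s|=\sum_i s_i$ and $\binom sa=\prod_i\binom{s_i}{a_i}$, and we compare vectors coordinatewise. Logarithms are binary. The components of a tuple $f\in(\#\mathsf P^O)^k$ are evaluated on the same input.

A *path* of an oracle machine records its nondeterministic choices and the oracle answers. We charge one step per bit, so a path with at most $t$ steps is a string of at most $t$ bits.

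### 2.2. Algebraic oracles

Write an oracle $A$ as a sequence of functions $A_m:\{0,1\}^m\to\{0,1\}$. Following [AW09], an *extension* $\widetilde A$ consists of a polynomial in $m$ variables over $F$, for every $m$ and every finite field $F$, that agrees with $A_m$ on $\{0,1\}^m$. The individual degrees must be bounded by a constant. If this constant is $2$, the extension is *multiquadratic*. The *affine extension* of [AB18] consists of the multilinear extensions over the fields of characteristic $2$.

A machine with oracle $\widetilde A$ can evaluate these polynomials. A query over $F$ takes at least $\log|F|$ steps. Clearly $\#\mathsf P^A\subseteq\#\mathsf P^{\widetilde A}$.

Let $S\subseteq\mathbb N^k$ and $\varphi:S\to\mathbb N$. We call $\varphi$ a *closure property of $\#\mathsf P^O$ on $S$* if $\varphi(f)\in\#\mathsf P^O$ for all $f\in(\#\mathsf P^O)^k$ with values in $S$. It *relativizes* if this holds for all $O$. It *algebrizes* if $\varphi(f)\in\#\mathsf P^{\widetilde A}$ for all $A$, all extensions $\widetilde A$, and all $f\in(\#\mathsf P^A)^k$ with values in $S$.

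### 2.3. Binomial series

We call $\varphi$ *series-good* on $S$ if there are $c_a\in\mathbb N$ with
$$\varphi(s)=\sum_{a\in\mathbb N^k}c_a\binom sa\qquad\text{for all } s\in S.$$
For each $s$ the sum is finite, since only $a\le s$ contribute. If finitely many $c_a$ suffice for all of $S$, we call $\varphi$ *binomial-good* on $S$. For a polynomial $\varphi$, this says that its coset modulo the vanishing ideal of $S$ is binomial-good in the sense of [IP22].

**2.3.1 Proposition.** *If $\varphi$ is binomial-good on $S$, then it relativizes on $S$. If $\varphi$ is series-good on $S$, then $\varphi(f)\in\#\mathsf P^O$ for every $O$ and every $f\in(\#\mathsf P^O)^k$ whose range is a finite subset of $S$.*

*Proof.* In both cases $\varphi(f)$ is a finite sum of functions $\binom fa$. To count $\binom fa$, guess for each $i$ an increasing list of $a_i$ accepting paths for $f_i$. ∎

## 3. Main results

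### 3.1. The diagonalization theorem

The Diagonalization Theorem of [IP22, §6.2] concerns the graph $Z$ of a tuple of nonconstant polynomials $\zeta_b$. It assumes that $Z$ has an integer point, that the top homogeneous parts of the $\zeta_b$ are simultaneously positive at a nonnegative point, and that $S\subseteq Z\cap\mathbb N^k$ satisfies a density condition on rays. For a polynomial $\varphi$ with no binomial-good representative on $Z$, it gives a Boolean oracle separation. We prove the following.

**3.1.1 Theorem (Algebrized diagonalization theorem).** *There is an oracle $A$ with a multiquadratic extension $\widetilde A$ such that the following holds. Let $k\ge1$ and $S\subseteq\mathbb N^k$ be arbitrary, and let $\varphi:S\to\mathbb N$ be any map that is not series-good. Then there is $f\in(\#\mathsf P^A)^k$, whose range is a finite subset of $S$, with*
$$\varphi(f)\notin\#\mathsf P^{\widetilde A}.$$
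*In fact, no nondeterministic machine with oracle $\widetilde A$ and running time $2^{o(n)}$ counts $\varphi(f)$.*

*The same holds for another oracle $A$ and its affine extension $\widetilde A$.*

By Proposition 2.3.1, the hypothesis on $\varphi$ cannot be weakened.

The theorem in [IP22] is stated for any counting problem that has *set-instantiators*. For Boolean oracles we remove the assumptions on $S$ in that generality as well, see Remark 4.2.3.

### 3.2. Closure properties

Call $S$ *balanced* if it is a finite union of sets $S'$ of the following kind. There are $I\subseteq[k]$ and $\varepsilon>0$ such that the coordinates outside $I$ are constant on $S'$, and, if $I\ne\varnothing$, infinitely many $s\in S'$ satisfy $\min_{i\in I}s_i\ge|s|^\varepsilon$. Every subset of $\mathbb N$ is balanced. So is every set in the theorem of [IP22], see §4.3.

Recall that $S$ is *semilinear* if it is a finite union of sets $b+\mathbb Ng_1+\dots+\mathbb Ng_r$ with $b,g_i\in\mathbb N^k$.

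**3.2.1 Theorem (Classification).** *Suppose that $S$ is balanced and $\varphi:S\to\mathbb N$ is bounded by a polynomial, or that $S$ is semilinear and $\varphi:S\to\mathbb N$ is arbitrary. The following are equivalent:*

1. *$\varphi$ is binomial-good on $S$;*
2. *$\varphi$ relativizes on $S$;*
3. *$\varphi$ algebrizes on $S$;*
4. *$\varphi$ is a closure property of $\#\mathsf P^{\widetilde A}$ on $S$, where $\widetilde A$ is either one of the extensions in Theorem 3.1.1.*

The equivalence of (1) and (2) was known for $S=\mathbb N^k$ [HVW95], and for polynomials on the sets of [IP22].

### 3.3. Random oracles

The *binomial basis conjecture* [IP22, §4.4] says that the polynomial closure properties of $\#\mathsf P$ on $\mathbb N^k$ are exactly the binomial-good polynomials. It implies $\mathsf P\ne\mathsf{NP}$, and we do not prove it. By Theorem 3.2.1 it holds relative to an algebraic oracle. It also holds relative to almost all Boolean oracles.

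**3.3.1 Theorem.** *With probability $1$, a random oracle $A$ has the following property. For every $k$ there is $f\in(\#\mathsf P^A)^k$ such that, whenever $\varphi:S\to\mathbb N$ is not series-good, no function in $\#\mathsf P^A$ agrees with $\varphi(f)$ on all inputs where $f$ lies in $S$.*

*In particular, the closure properties $\varphi:\mathbb N^k\to\mathbb N$ of $\#\mathsf P^A$ are exactly the binomial-good polynomials.*

### 3.4. Structure of the paper

Section 4 reduces the separations to a finite problem, and shows when a series must terminate. Section 5 proves the Amalgamation Theorem 5.4.1, which is our main new tool. Section 6 completes the proofs. Section 7 treats classical inequalities, and Section 8 lists open problems.

## 4. Binomial series

### 4.1. Finite obstructions

**4.1.1 Lemma.** *If $\varphi$ is series-good on every finite subset of $S$, then it is series-good on $S$.*

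*Proof.* Let $D$ be the set of $a\in\mathbb N^k$ that lie below a point of $S$. For each $a\in D$ choose such a point $s(a)$. The space $\prod_{a\in D}\{0,\dots,\varphi(s(a))\}$ is compact, and each equation $\varphi(s)=\sum_a c_a\binom sa$ defines a closed subset. It suffices to satisfy the equations for a finite set $S'\subseteq S$.

Let $D'$ be the finite set of $a$ below a point of $S'$. Take an expansion that is valid on $S'\cup\{s(a):a\in D'\}$. It has $c_a\le\varphi(s(a))$ for $a\in D'$. Setting the other coefficients to zero gives the required point. ∎

An *obstruction* is a finite set $S_0\subseteq\mathbb N^k$ with a map $\varphi:S_0\to\mathbb N$ that is not series-good. There are countably many obstructions. By the lemma, every map that is not series-good restricts to one.

### 4.2. A Ramsey-type lemma

The arguments of this subsection are a form of those in [C+89, HVW95, IP22].

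Fix an obstruction, and let $B=\max\varphi\ge1$. For $\Lambda\ge1$, put $J=[k]\times[\Lambda]$. The first coordinate of $j\in J$ is its *kind*. For $T\subseteq J$, let $\operatorname{type}(T)\in\mathbb N^k$ count the elements of each kind, and put
$$\mathcal T=\{T\subseteq J:\operatorname{type}(T)\in S_0\}.$$

**4.2.1 Lemma.** *For large enough $\Lambda$, no function $\mu:2^J\to\mathbb N$ satisfies*
$$\sum_{P\subseteq T}\mu(P)=\varphi(\operatorname{type}(T))\qquad\text{for all }T\in\mathcal T.\tag{$*$}$$

*Proof.* Suppose $\mu$ exists. Let $\Delta\ge1$ bound all coordinates in $S_0$. For $I\subseteq[\Lambda]$ and $a\in\{0,\dots,\Delta\}^k$ with $|a|=|I|$, form $P_a(I)\subseteq J$ by giving kind $1$ to the $a_1$ smallest elements of $I$, kind $2$ to the next $a_2$, and so on. Color each $I$ of size at most $k\Delta$ by the list of numbers $\min\{\mu(P_a(I)),B\}$.

The number of colors is bounded independently of $\Lambda$ and $\mu$. By Ramsey's theorem [GRS90], for large $\Lambda$ there is $H\subseteq[\Lambda]$ of size $k\Delta$ in which the color of a subset depends only on its size. Cut $H$ into consecutive blocks $H_1,\dots,H_k$ of size $\Delta$, and let $Q=\bigcup_i\{i\}\times H_i$.

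Every $P\subseteq Q$ has the form $P_a(I)$ with $a=\operatorname{type}(P)$ and $I\subseteq H$. So $c_a:=\min\{\mu(P),B\}$ depends only on $a$. Given $s\in S_0$, choose $T\subseteq Q$ of type $s$. By $(*)$ we have $\mu(P)\le B$ for $P\subseteq T$, hence $\varphi(s)=\sum_a c_a\binom sa$. This is a contradiction. ∎

From now on, each obstruction comes with such a $\Lambda$, and we write $\lambda=|J|$.

**4.2.2 Lemma.** *Let $M$ be a time-bounded nondeterministic machine with a fixed input. Let $O$ and $O_T$, $T\in\mathcal T$, be oracles, and let $D_j$, $j\in J$, be sets of queries. Suppose that for every $T\in\mathcal T$:*

- *$O_T$ agrees with $O$ outside $\bigcup_{j\notin T}D_j$;*
- *no accepting path under $O_T$ makes a query in $\bigcup_{j\notin T}D_j$.*

*Then for some $T\in\mathcal T$, the number of accepting paths under $O_T$ is not $\varphi(\operatorname{type}(T))$.*

*Proof.* Consider the paths $\tau$ that accept under at least one $O_T$. By the hypotheses, their answers agree with $O$. Let $P(\tau)$ be the set of $j$ such that $\tau$ makes a query in $D_j$.

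If $\tau$ accepts under $O_T$, then $P(\tau)\subseteq T$. Conversely, if $P(\tau)\subseteq T$, then $O_T$ agrees with $O$ on the queries of $\tau$, so $\tau$ accepts under $O_T$. Thus the number of accepting paths under $O_T$ is $\sum_{P\subseteq T}\mu(P)$, where $\mu(P)=\#\{\tau:P(\tau)=P\}$. Now apply Lemma 4.2.1. ∎

**4.2.3 Remark.** A set-instantiator [IP22, §6.1] assigns an instance to each $T\in\mathcal T$, and a set $P(\tau)$ or a dummy symbol to each path $\tau$. By definition, $\tau$ accepts on the instance for $T$ exactly when $P(\tau)\subseteq T$. So Lemma 4.2.1 produces an instance on which the machine errs. This is the only step in [IP22, §6] that uses the geometry of $S$. Hence that theorem holds for every $S$ and every $\varphi$ that is not series-good.

### 4.3. When the series terminates

**4.3.1 Lemma.** *Let $\varphi$ be series-good on $S$. Then $\varphi$ is binomial-good on $S$ in each of the following cases.*

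*(a) $S$ is balanced, and $\varphi(s)=O((1+|s|)^d)$ for some $d$.*

*(b) $S$ is semilinear, and there is an oracle $O$ such that $\varphi(f)\in\#\mathsf P^O$ for all polynomial-time computable $f$ with values in $S$.*

*Proof.* Discard the terms that vanish on $S$. Each remaining $a$ with $c_a>0$ lies below a point of one of the finitely many pieces of $S$. It also satisfies $\binom sa\le\varphi(s)$ on all of $S$. We bound $a$ separately for each piece.

(a) The coordinates $a_i$ with $i\notin I$ are bounded by the constant coordinates of the piece. If $I\neq\varnothing$, then along the infinitely many points in the definition, $\binom sa$ grows at least like $|s|^{\varepsilon\sum_{i\in I}a_i}$. Hence $\sum_{i\in I}a_i\le d/\varepsilon$.

(b) For the piece $b+\mathbb Ng_1+\dots+\mathbb Ng_r$, let $g=\sum_i g_i$, and let $I$ be the support of $g$. For $i\notin I$ we have $a_i\le b_i$. If $I\ne\varnothing$, put $n=2\max_{i\in I}a_i$. Then $b+ng\ge a$, and
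$$\varphi(b+ng)\ge\binom{b+ng}{a}\ge\binom n{n/2}\ge2^{n/2}.$$
The map $n\mapsto b+ng$ is computable in polynomial time from the binary expansion of $n$. So the hypothesis gives $\log(1+\varphi(b+ng))\le(\log n)^{O(1)}$ for large $n$. Hence $n$ is bounded. ∎

Let us check that the sets of [IP22] are balanced. Write the points of $Z$ as $(v,\zeta(v))$. By [IP22, §5.3] and the density hypothesis of their theorem, the directions $v$ whose rays carry infinitely many points of $S$ are Zariski-dense. Choose one for which all $v_i$ and all top homogeneous parts of the $\zeta_b$ are nonzero. Along this ray, every coordinate is a nonconstant polynomial in one parameter. So $S$ is balanced with $I=[k]$.

Moreover, $S$ is Zariski-dense in $Z$. Thus being binomial-good on $S$ is the same as having a binomial-good representative on $Z$, and Theorem 3.2.1 applies to all polynomials $S\to\mathbb N$ considered there.

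### 4.4. A variety where it does not

The criterion of [IP22] cannot be extended verbatim to all affine varieties.

**4.4.1 Proposition.** *There is a hypersurface $Z$ and a linear polynomial $\varphi$ that relativizes on $S=Z\cap\mathbb N^k$, but is not binomial-good on $S$.*

*Proof.* By Matiyasevich's theorem [Mat93], there is an integer polynomial $\Phi$ such that, for $x,y\in\mathbb N$, the equation $\Phi(x,y,z)=0$ has a solution $z\in\mathbb Z^r$ if and only if $y=2^x$. Let $Z$ be given by $\Phi(x,y,z^+-z^-)=0$ in the variables $x,y,z^+,z^-$, and let $\varphi=y-1$.

If $f\in(\#\mathsf P^O)^k$ has values in $S$, then $f_2=2^{f_1}$. So $f_1$ is bounded by a polynomial in the input length. Guessing a nonempty increasing list of accepting paths for $f_1$ shows that $f_2-1\in\#\mathsf P^O$.

Suppose $\varphi$ agrees on $S$ with a binomial-good polynomial. We can increase all of $z^+$ and $z^-$ simultaneously while keeping $x$ and $y$ fixed and large. So no term involves $z^\pm$. A term involving $y$ is at least $y$ for large $x$, which exceeds $\varphi$. What remains is a polynomial in $x$, and this cannot equal $2^x-1$. ∎

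## 5. The amalgamation theorem

### 5.1. An informal view

For a Boolean oracle, Lemma 4.2.2 is easy to apply. Adding a witness changes a few bits, which the accepting paths are unlikely to read. For an algebraic oracle, adding a witness means adding a polynomial $p_j$ that is nonzero at most points.

We can make $p_j$ vanish on a given small set of queries. But the queries made for a set $T$ of witnesses depend on the polynomials $p_i$, $i\in T$, and each $p_i$ must vanish on the queries made for all sets that omit $i$. These requirements are circular.

We break the circle by splitting the machine's behavior into two parts. The first is a deterministic decision tree. The trees for different $T$ are compatible, because they can all be run on one common oracle. The second part is so spread out that it is unlikely to conflict with any fixed small set of queries.

The splitting is an entropy increment argument, in the tradition of [Tao06] and of correlation rounding [RT12]. A related statement on random affine subspaces is in [Raz16, §4].

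### 5.2. Linear levels

**5.2.1 Definition.** A *linear level* with parameter $\kappa\geq1$ consists of:

- a finite abelian group $V$;
- a finite set of *queries* $y$, each a homomorphism $v\mapsto v(y)$ from $V$ to an abelian group;
- a finite set $\Omega$, a subgroup $\operatorname{Ext}(\varnothing)\subseteq V$, and cosets $\operatorname{Ext}(X)$ of it for $X\subseteq\Omega$, such that $\operatorname{Ext}(X)+\operatorname{Ext}(X')=\operatorname{Ext}(X\cup X')$ for disjoint $X,X'$.

For a set $Y$ of queries, put
$$G(Y)=\{v\in\operatorname{Ext}(\varnothing):v\text{ vanishes on }Y\},$$
$$\operatorname{Bad}(Y)=\{z\in\Omega:\text{no element of }\operatorname{Ext}(\{z\})\text{ vanishes on }Y\}.$$
We require that $|\operatorname{Bad}(Y)|\le\kappa|Y|$ for all $Y$.

Note that $\operatorname{Bad}(Y)$ grows with $Y$. We need two examples. In both, $\Omega=\{0,1\}^m$, and we use the fields of size at most $2^t$.

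*The multiquadratic level.* An element of $V$ is a tuple of multiquadratic polynomials in $m$ variables, one over each field. A query evaluates one of them at a point. The coset $\operatorname{Ext}(X)$ consists of the tuples whose members all restrict to the indicator function of $X$ on $\Omega$.

*The affine level.* Here $V=\mathbb F_2^{\Omega\times\Omega}$. A query evaluates the multilinear extension of a table $v\in V$ at a point $(x,x')\in F^m\times F^m$, where $F$ has characteristic $2$. The coset $\operatorname{Ext}(X)$ consists of the tables whose diagonal is the indicator function of $X$.

**5.2.2 Lemma.** *Both examples are linear levels with $\kappa=t$.*

The multiquadratic case is due to [AW09, §4]. We include the proof.

*Proof.* Only the bound on $\operatorname{Bad}(Y)$ needs an argument. For $z\in\Omega$, let $\delta_z$ be the multilinear polynomial that is $1$ at $z$ and $0$ on the rest of $\Omega$.

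In the multiquadratic level, let $Y_F$ be the set of points of $Y$ over $F$. Choose $W_F\subseteq\Omega$ with $|W_F|\le|Y_F|$ such that the restrictions $\delta_z|_{Y_F}$, $z\in W_F$, span all the others. For $u\notin\bigcup_F W_F$, some $g_F=\delta_u-\sum_{z\in W_F}\alpha_z\delta_z$ vanishes on $Y_F$. Since $g_F(u)=1$, the tuple $(g_F\delta_u)_F$ lies in $\operatorname{Ext}(\{u\})$. It vanishes on $Y$.

In the affine level, evaluate each $\delta_z$ at the first halves $x$ of the queries $(x,x')\in Y$. The resulting vectors lie in an $\mathbb F_2$-space of dimension at most $t|Y|$. As before, for all but $t|Y|$ points $u$, there is a multilinear $g$ over $\mathbb F_2$ that vanishes at these $x$ and has $g(u)=1$. The table with multilinear extension $g(x)\delta_u(x')$ lies in $\operatorname{Ext}(\{u\})$ and vanishes on $Y$. ∎

### 5.3. Decision trees

Fix a linear level. A *decision tree* makes queries adaptively, and $K_\ell$ denotes the set of queries on the way to the leaf $\ell$. The elements of $\operatorname{Ext}(X)$ that reach $\ell$ form a coset of $G(K_\ell)$, if there are any.

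**5.3.1 Lemma.** *Let $X,X'\subseteq\Omega$ be disjoint, and let $\ell$ be a leaf with $X'\cap\operatorname{Bad}(K_\ell)=\varnothing$. Then uniformly random elements of $\operatorname{Ext}(X)$ and of $\operatorname{Ext}(X\cup X')$ reach $\ell$ with the same probability.*

*Proof.* For $z\in X'$, choose $p_z\in\operatorname{Ext}(\{z\})$ vanishing on $K_\ell$. Adding $\sum_z p_z$ is a bijection from $\operatorname{Ext}(X)$ to $\operatorname{Ext}(X\cup X')$ that preserves the answers on $K_\ell$. ∎

Let $q,h\ge1$ be integers. A *$(q,h)$-partition* of $\operatorname{Ext}(X)$ is a partition into at most $2^h$ *cells*, where each cell $C$ comes with a set $Y_C$ of at most $q$ queries and is a coset of $G(Y_C)$.

Fix such a partition and an integer $d\ge 1$. Let $v\in\operatorname{Ext}(X)$ be uniformly random, and let $C$ be its cell. For a leaf $\ell$ that is reached with positive probability, define
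$$\epsilon(\ell)=\max_{|Y|\le d}\ \Pr\Big[\,G(K_\ell\cup Y_C)+G(K_\ell\cup Y)\ne G(K_\ell)\ \Big|\ v\text{ reaches }\ell\,\Big].$$

**5.3.2 Lemma (Refinement).** *For every integer $R\ge1$, there is a decision tree of depth at most $dR$ such that the leaf $\ell$ reached by $v$ satisfies $\mathbb E[\epsilon(\ell)]\le h/R$.*

*Proof.* Start with the tree that makes no queries. In each round, at every leaf of positive probability, query a set $Y$ that attains the maximum in $\epsilon$. Let $\ell_n$ be the leaf reached by $v$ after $n$ rounds.

Condition on $\ell_n=\ell$, and let $Y$ be the set queried there. Put
$$G=G(K_\ell),\qquad G'=G(K_\ell\cup Y),\qquad G_C=G(K_\ell\cup Y_C).$$
The next leaf $\ell_{n+1}$ specifies the coset of $G'$ that contains $v$. It is uniform over $[G:G']$ possibilities. If $C$ is also given, then $v$ lies in a single coset of $G_C$, which meets only $[G_C+G':G']$ cosets of $G'$. Hence the mutual information satisfies
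$$\mathbf I(C;\ell_{n+1}\mid\ell_n=\ell)\ \ge\ \mathbb E\big[\log\,[G:G_C+G']\ \big|\ \ell_n=\ell\big]\ \ge\ \epsilon(\ell).$$
The last step uses that a proper subgroup has index at least $2$. By the chain rule,
$$\sum_{n=0}^{R-1}\mathbb E[\epsilon(\ell_n)]\ \le\ \mathbf I(C;\ell_R)\ \le\ \mathbf H(C)\ \le\ h.$$
So one of the trees with $n<R$ has the required property. ∎

### 5.4. Amalgamation

Let $J$ be a set of size $\lambda\ge1$, let $\mathcal T\subseteq2^J$, and let $\Omega_j\subseteq\Omega$ for $j\in J$. A *placement* is a tuple $u=(u_j)_{j\in J}$ of distinct points with $u_j\in\Omega_j$. We write $u(T)=\{u_j:j\in T\}$.

**5.4.1 Theorem (Amalgamation theorem).** *Suppose that every $\operatorname{Ext}(X)$ with $X=u(T)$, for a placement $u$ and $T\in\mathcal T$, is given a $(q,h)$-partition. Suppose also that*
$$|\Omega_j|\ \ge\ 11\,\lambda\,8^\lambda\kappa qh\qquad\text{for all }j\in J.$$
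*Then there are a placement $u$, an element $v\in\operatorname{Ext}(u(J))$, and elements $p_j\in\operatorname{Ext}(\{u_j\})$ with the following property. For every $T\in\mathcal T$, if $C$ is the cell containing*
$$v_T:=v-\sum_{j\notin T}p_j\ \in\ \operatorname{Ext}(u(T)),$$
*then $p_j$ vanishes on $Y_C$ for all $j\notin T$.*

*Proof.* Put $d=2^\lambda q$ and $R=4\cdot2^\lambda h$. For each $X$ in the statement, fix a tree $\mathcal D_X$ given by Lemma 5.3.2. Its depth is at most $4\cdot4^\lambda qh$.

*Step 1: the experiment.* Choose a placement $u$ uniformly, and then choose $v^*\in\operatorname{Ext}(u(J))$ uniformly. For each $T\in\mathcal T$, run $\mathcal D_{u(T)}$ on $v^*$. Let $\ell_T$ be the leaf reached, and let $K_T=K_{\ell_T}$.

If some element of $\operatorname{Ext}(u(T))$ reaches $\ell_T$, choose such an element $r_T$ uniformly, and let $Y_T$ be the query set of its cell. Otherwise, let $Y_T=\varnothing$. Given $u$ and $v^*$, these choices are independent for different $T$. Put
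$$Z_j=\bigcup_{T\not\ni j}(K_T\cup Y_T),\qquad Y_{-T}=\bigcup_{T'\ne T}Y_{T'}.$$
Then $|Z_j|\le5\cdot8^\lambda qh$ and $|Y_{-T}|\le d$. Define the events
$$\mathcal E_j:\quad u_j\notin\operatorname{Bad}(Z_j),$$
$$\mathcal F_T:\quad r_T\text{ exists, and }\ G(K_T\cup Y_T)+G(K_T\cup Y_{-T})=G(K_T).$$
We show that all of them occur together with positive probability.

*Step 2: the events $\mathcal E_j$.* Fix $j$. Consider the modified experiment in which $v^*$ is drawn from $\operatorname{Ext}(u(J\setminus\{j\}))$ instead. There, $Z_j$ is independent of $u_j$ given the other points of the placement. Given those points, $u_j$ is uniform on a set of size at least $|\Omega_j|-\lambda$. So $\mathcal E_j$ fails with probability at most
$$\frac{5\cdot8^\lambda\kappa qh}{|\Omega_j|-\lambda}\ \le\ \frac1{2\lambda}.$$

We claim that $\mathcal E_j$ has the same probability in both experiments. Fix $u$, and run the trees $\mathcal D_{u(T)}$ with $T\not\ni j$ one after another, as a single tree. Given its leaf $\ell$, the set $Z_j$ has the same distribution in both experiments. Since $K_\ell\subseteq Z_j$, the event $\mathcal E_j$ can occur only at leaves with $u_j\notin\operatorname{Bad}(K_\ell)$. By Lemma 5.3.1, each such leaf has the same probability in both experiments. This proves the claim.

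Thus the event $\mathcal E=\bigcap_j\mathcal E_j$ has probability at least $1/2$.

*Step 3: the events $\mathcal F_T$.* Fix $T\in\mathcal T$, and let $\mathcal A_T$ be the event that $u(J\setminus T)$ is disjoint from $\operatorname{Bad}(K_T)$. It is determined by $u$ and $\ell_T$, and it is implied by $\mathcal E$. On $\mathcal A_T$, Lemma 5.3.1 shows that $\ell_T$ has the same probability under $\operatorname{Ext}(u(T))$ as under $\operatorname{Ext}(u(J))$. In particular, $r_T$ exists.

Condition on $u$, on $v^*$, and on all choices for $T'\ne T$, and assume that $\mathcal A_T$ holds. Then $Y_{-T}$ is a fixed set of at most $d$ queries, while $r_T$ is uniform among the elements of $\operatorname{Ext}(u(T))$ that reach $\ell_T$. So $\mathcal F_T$ fails with conditional probability at most $\epsilon(\ell_T)$.

Now sum over the leaves for which $\mathcal A_T$ holds, using their probabilities under $\operatorname{Ext}(u(T))$. By Lemma 5.3.2,
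$$\Pr[\mathcal A_T\text{ holds and }\mathcal F_T\text{ fails}]\ \le\ h/R\ =\ 2^{-\lambda}/4.$$
There are at most $2^\lambda$ sets $T$. Hence $\mathcal E$ and all $\mathcal F_T$ hold with probability at least $1/4$. Fix such an outcome.

*Step 4: gluing.* By $\mathcal E_j$, we can choose $p_j\in\operatorname{Ext}(\{u_j\})$ vanishing on $Z_j$. For $T\in\mathcal T$, put
$$v^*_T=v^*-\sum_{j\notin T}p_j\ \in\ \operatorname{Ext}(u(T)).$$
This element agrees with $v^*$ on $K_T$, and so does $r_T$. Thus $r_T-v_T^*\in G(K_T)$. By $\mathcal F_T$, we can write
$$r_T-v^*_T=g_T+\eta_T,\qquad g_T\in G(Y_T),\quad\eta_T\in G(Y_{-T}).$$
Define $v=v^*+\sum_{T\in\mathcal T}\eta_T$, which lies in $\operatorname{Ext}(u(J))$. Then
$$v_T=v_T^*+\sum_{T'\in\mathcal T}\eta_{T'}=r_T-g_T+\sum_{T'\ne T}\eta_{T'}.$$
For $T'\ne T$ we have $Y_T\subseteq Y_{-T'}$, so $\eta_{T'}\in G(Y_T)$. Therefore $v_T-r_T\in G(Y_T)$, and $v_T$ lies in the cell of $r_T$. The query set of this cell is $Y_T$. For $j\notin T$ it is contained in $Z_j$, where $p_j$ vanishes. ∎

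## 6. The separations

### 6.1. Fooling one machine

Fix an obstruction $(S_0,\varphi)$, with $B$, $J$, $\lambda$ and $\mathcal T$ as in §4.2. For $m\ge k$, let $\Omega^{(i)}\subseteq\{0,1\}^m$ be the set of strings that begin with the $i$-th unit vector of length $k$. These $k$ sets are disjoint, and each has size $2^{m-k}$. For $X\subseteq\{0,1\}^m$, put
$$\operatorname{ct}(X)=\big(|X\cap\Omega^{(1)}|,\dots,|X\cap\Omega^{(k)}|\big).$$

**6.1.1 Proposition.** *The following holds for all large $m$, with $t=\lfloor2^{m/4}\rfloor$. Let $M$ be a nondeterministic machine with a fixed input, cut off after $t$ steps. Let its oracle be fixed except for one multiquadratic or affine level with parameters $m,t$.*

*Then there are $X$ with $\operatorname{ct}(X)\in S_0$ and $v\in\operatorname{Ext}(X)$ such that the number of accepting paths under $v$ is not $\varphi(\operatorname{ct}(X))$.*

*Proof.* Suppose not. For $X$ with $\operatorname{ct}(X)\in S_0$, partition $\operatorname{Ext}(X)$ according to the set of accepting paths. For a cell $C$, let $Y_C$ be the set of queries that these paths make to the level. Then $|Y_C|\le Bt$, and there are at most $2^{B(t+1)}$ cells.

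Paths record their answers, so all elements of $C$ agree on $Y_C$. Conversely, suppose that $v'\in\operatorname{Ext}(X)$ agrees with them on $Y_C$. Then all paths of $C$ accept under $v'$. No other path does, since the number of accepting paths is constant on $\operatorname{Ext}(X)$. So $C$ is a coset of $G(Y_C)$, and we have a $(Bt,B(t+1))$-partition.

Apply Theorem 5.4.1 with $\kappa=t$, and with $\Omega_j=\Omega^{(i)}$ when $j$ has kind $i$. Its size condition holds for large $m$, because $t^3\le2^{3m/4}$. We obtain $u$, $v$, and the $p_j$ and $v_T$.

Let $O$ and $O_T$ be the oracles given by $v$ and $v_T$. Let $D_j$ be the set of queries at which $p_j$ is nonzero. Both hypotheses of Lemma 4.2.2 hold, so the count under some $v_T$ is not $\varphi(\operatorname{type}(T))$. Since $\operatorname{ct}(u(T))=\operatorname{type}(T)$, this is a contradiction. ∎

### 6.2. Proof of Theorem 3.1.1

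Number the obstructions by $e\in\mathbb N$, and choose a point $s_e$ in the domain of the $e$-th one. Let $L_e$ be the set of odd multiples $m$ of $2^e$ above a threshold. We take the threshold so large that Proposition 6.1.1 applies, and that some $X\subseteq\{0,1\}^m$ has $\operatorname{ct}(X)=s_e$. The sets $L_e$ are disjoint.

Level $m$ of the oracle encodes a set $X_m\subseteq\{0,1\}^m$. In the multiquadratic case, $A_m$ is its indicator function. In the affine case, $X_m$ is the diagonal of the table $A_{2m}$, and odd lengths are empty. Initially, let $\operatorname{ct}(X_m)=s_e$ for $m\in L_e$, let all other $X_m$ be empty, and use multilinear extensions. Define
$$f^e(w)=\begin{cases}\operatorname{ct}(X_{|w|})&\text{if }|w|\in L_e,\\ s_e&\text{otherwise.}\end{cases}$$
Each component of $f^e$ is in $\#\mathsf P^A$.

List all pairs $(e,M)$ so that each occurs infinitely often. At the stage for $(e,M)$, choose $m\in L_e$ above all levels frozen so far. Apply Proposition 6.1.1 to $M$ on input $0^m$, with the other levels at their current values. Replace level $m$ by the resulting $X$ and $v$. In the multiquadratic case, use the multilinear extension of the new $A_m$ over the fields of size greater than $2^t$; the cut-off machine cannot query them. Then freeze all levels up to $\max\{m,t\}$, which include all those it can read.

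In the limit, $f^e$ takes values in the domain of the $e$-th obstruction. A machine with running time $2^{o(n)}$ is not cut off for large $m$, so it fails to count $\varphi(f^e)$ on infinitely many inputs. By Lemma 4.1.1, every map that is not series-good restricts to one of the obstructions. ∎

### 6.3. Proof of Theorem 3.2.1

Proposition 2.3.1 shows that (1) implies (2), and (2) clearly implies (3) and (4).

Assume (3) or (4). Then, for one of the pairs $(A,\widetilde A)$ in Theorem 3.1.1, we have $\varphi(f)\in\#\mathsf P^{\widetilde A}$ for all $f\in(\#\mathsf P^A)^k$ with values in $S$. By that theorem, $\varphi$ is series-good. Lemma 4.3.1 now gives (1). ∎

### 6.4. Proof of Theorem 3.3.1

We use the block encoding of Bennett and Gill [BG81]; see also [Bei89] on accepting paths and random oracles. For all $k,n\geq1$, $i\in[k]$ and $z\in\{0,1\}^n$, reserve a *block* of $n$ oracle strings of length at least $n$. We take the blocks to be disjoint and addressable in polynomial time. Fix $k$. We say that this block has level $n$ and kind $i$, and that it is *full* if all its strings lie in $A$. Let $f_i(w)$ be the number of full blocks of kind $i$ and level $|w|$. Then $f\in(\#\mathsf P^A)^k$.

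Fix an obstruction and a machine $M$ with an increasing polynomial time bound $t(n)$. Say that $M$ *errs at $n$* if $f(0^n)\in S_0$ and $M$ does not count $\varphi(f(0^n))$ on input $0^n$. Fix a large $n$, and fix the oracle outside level $n$.

Choose the contents of every block independently and uniformly among those that are not full. Independently, choose distinct blocks $D_j$, $j\in J$, uniformly, where $D_j$ has the kind of $j$. Obtain $O_T$ by filling the blocks $D_j$ with $j\in T$, and let $O=O_J$. Then $O_T$ is distributed as a random level conditioned on $f(0^n)=\operatorname{type}(T)$.

Given $O_T$, each $D_j$ with $j\notin T$ is uniform among at least $2^n-\lambda$ blocks. If $M$ does not err under $O_T$, its accepting paths make at most $Bt(n)$ queries. So the probability that, for some $T\in\mathcal T$, the machine does not err under $O_T$ and yet an accepting path queries some $D_j$ with $j\notin T$, is at most
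$$\frac{2^\lambda\lambda B\,t(n)}{2^n-\lambda}\le\frac12.$$
By Lemma 4.2.2, with probability at least $1/2$ the machine errs under some $O_T$. Hence there is $s\in S_0$ such that $M$ errs with probability at least $2^{-\lambda-1}$, conditioned on $f(0^n)=s$.

The components of $f(0^n)$ are independent and converge to Poisson variables of mean $1$. So $\Pr[f(0^n)=s]$ is bounded away from zero on $S_0$ for large $n$. Thus $M$ errs at every large $n$ with probability at least some $\rho>0$, whatever the oracle is outside level $n$.

Choose large $n_1<n_2<\cdots$ with $t(n_i)<n_{i+1}$. Whether $M$ errs at $n_i$ does not depend on the later chosen levels. So $M$ avoids errors at $n_1,\dots,n_r$ with probability at most $(1-\rho)^r$, which tends to zero.

There are countably many obstructions and machines, so Lemma 4.1.1 gives the first assertion. The second follows from Lemma 4.3.1(b) and Proposition 2.3.1. ∎

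## 7. Applications to classical problems

**7.1 Corollary.** *None of the following is an algebrizing closure property of $\#\mathsf P$:*

1. *$x-1$ on the positive integers;*
2. *$x/2$ on the even integers;*
3. *the defect $H_3=\prod_i\sum_j a_{ij}^2-\det(a_{ij})^2$ of the $3\times3$ Hadamard inequality, on $\mathbb N^9$;*
4. *the defect of the Ahlswede–Daykin inequality, on the variety of [IP22, §2.5];*
5. *the Karamata function $K_{3,\binom t2}$, on the variety of [IP22, §7.5].*

*All five fail relative to the oracles of Theorem 3.1.1.*

The Boolean versions of these separations are in [IP22].

*Proof.* In (1) and (2), the set is infinite, so it determines the polynomial. That polynomial is not binomial-good, and Theorem 3.2.1 applies.

For (3), substituting nonnegative integers for variables preserves binomial-goodness. The matrix with rows $(x,y,0)$, $(0,1,1)$, $(1,0,1)$ gives $H_3=3x^2-2xy+3y^2$, which has a negative coefficient at $\binom x1\binom y1$.

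For (4), the curve in [IP22, §2.5] lies in the variety and is coordinatewise nondecreasing in $x\in\mathbb N$. On it, the defect equals $(x-1)^2$. Series-good functions are monotone, so Theorem 3.1.1 applies.

For (5), it is shown in [IP22, §7.5] that the set satisfies the hypotheses of their theorem, and that the function has no binomial-good representative. Apply §4.3 and Theorem 3.2.1. ∎

## 8. Open problems

### 8.1. Total search problems

Corollary 7.1(1) algebrizes the separation of $\#\mathsf{TFNP}-1$ from $\#\mathsf P$. The separations in [IP22] for the syntactic subclasses use more structured instances, and our proof does not cover them.

(1) Do these separations algebrize?

### 8.2. Multilinear extensions

Our multilinear oracle is restricted to characteristic $2$, where Boolean tables form a group on which the queries are homomorphisms.

(2) Does Theorem 3.1.1 hold for the multilinear extension over all finite fields simultaneously?

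### 8.3. Unbalanced sets

For functions of infinite range, being series-good is not sufficient in general, as $\varphi(x)=2^x$ shows. By Proposition 4.4.1, being binomial-good is not necessary.

(3) Which binomial series are relativizing closure properties on an arbitrary set $S$?
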